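\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\om}{\omega}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}

\begin{document}

\title[Cross-ratio coordinates on Lagrangian configurations]
{Cross-ratio coordinates on Lagrangian configurations of arbitrary length}
\author{Claude}
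\date{Autonomous unpublished manuscript}

\begin{abstract}
Conley and Ovsienko described the moduli space of generic Lagrangian
configurations of $N$ lines in a $2n$-dimensional symplectic space by means of
symplectic cross-ratios when $N=2n+2$. We extend their theorem to all
$N\ge 2n+2$, proving their conjecture. We also determine the entire ideal of
polynomial relations among the basic cross-ratios. It is generated by explicit
sums over matchings, and it defines a partial compactification whose boundary
strata are indexed by the faces of the multiassociahedron.

We then show that the smallest cyclically invariant set of cross-ratios
embedding the moduli space has exactly $\frac N2\min(2n,\,N-2n-1)$ elements.
Finally, we prove the conjecture of Conley and Ovsienko on the generalized Gauss
relations for $N=2n+3$, and show that the genericity hypothesis cannot be dropped.
\end{abstract}

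\maketitle

\tableofcontents

\section{Introduction}

Let $\K$ be one of the fields $\R$ and $\C$, and let $\om$ be the symplectic form
on $\K^{2n}$ with Darboux basis $\be_1,\ldots,\be_n,\bff_1,\ldots,\bff_n$.
We write $|i-j|_N$ for the distance from $i$ to $j$ in the cycle $\Z_N$,
and we always assume that
$$
N=2n+m,\qquad m\ge2.
$$
The following objects were introduced by Conley and Ovsienko~\cite{CO}.

\begin{defn}
A family $(X_i)_{i\in\Z_N}$ of $1$-dimensional subspaces of $\K^{2n}$ is an
{\em $(n,N)$-Lagrangian configuration\/} if the span of any $n$ consecutive members
is Lagrangian and the span of any $2n$ consecutive members is $\K^{2n}$.
It is {\em generic\/} if $\om(X_i,X_j)\ne0$ whenever $|i-j|_N\ge n$.

Two configurations are {\em equivalent\/} if they are related by an element of
$\Sp(2n,\K)$, and {\em opposite\/} if they are related by a linear map
negating~$\om$. The space of equivalence classes of generic configurations is
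denoted by $\cL_{n,N}(\K)$.
\end{defn}

The natural functions on $\cL_{n,N}(\K)$ are the {\em symplectic cross-ratios\/}
$$
[x_i,x_j;x_k,x_l]:=\frac{\om(x_i,x_k)\,\om(x_j,x_l)}{\om(x_i,x_l)\,\om(x_j,x_k)},
\qquad 0\ne x_i\in X_i .
$$
The main theorem of~\cite{CO} treats $N=2n+2$. It states that $n+1$ cross-ratios
classify generic configurations (over $\R$, up to opposites), that they satisfy
one Pfaffian relation, and that every solution of this relation in non-zero
scalars occurs. For $N=2n+3$, Section~7 of~\cite{CO} shows that cross-ratios
classify generic complex configurations, finds $2n+3$ relations, and conjectures
that these generate all others. Section~2.3 of~\cite{CO} conjectures that
cross-ratios are coordinates for every $N$, and asks for minimal cyclically
invariant sets of such coordinates.

For $n=2$ and $N$ odd, Morier-Genoud~\cite{MG} subsequently described complex
configurations in terms of symplectic friezes. She obtained ten defining equations
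on the coefficients of a difference equation, as well as a cluster structure.
We know of no earlier description by cross-ratios for general $n$ and $N$.

Our determination of the ideal of relations rests on the Gr\"obner basis of
Pfaffians found by Jonsson and Welker~\cite{JW}. We use it to build a
multi-parameter flat family, of the kind studied by Bossinger, Mohammadi, and
N\'ajera Ch\'avez~\cite{BMN}. The tropical counterpart of our change of variables
from symplectic products to cross-ratios appears in the work of Crespo Ruiz and
Santos~\cite{CS}, whose main theorem is used in our description of the boundary.

\subsection{Example: octagons in $\K\bP^3$}

The first case with $n>1$ and $m>3$ is $\cL_{2,8}(\K)$, which has dimension~$6$.
Put
$$
u_{ij}:=[x_i,x_{i+1};x_{j+1},x_j],\qquad |i-j|_8\ge3 .
$$
Since $u_{ij}=u_{ji}$, there are twelve such functions. Any six of the eight
vectors $x_i$ are linearly dependent, so the Pfaffian of their Gram matrix vanishes.
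For $x_1,\ldots,x_6$, dividing this Pfaffian by one of its terms gives
\begin{equation}\label{octagon}
1-u_{14}-u_{25}-u_{36}u_{37}u_{38}+u_{14}u_{15}u_{25}=0 .
\end{equation}
We will see that the $u_{ij}$ are coordinates, and that the $28$ polynomials arising
in this way generate the ideal of relations. Six of them suffice once the $u_{ij}$
are inverted. No cyclically invariant set of fewer than twelve cross-ratios
embeds $\cL_{2,8}(\C)$.

\subsection{Example: dihedral coordinates}

The space $\cL_{1,N}(\C)$ is $\cM_{0,N}$. Here the $u_{ij}$ are the dihedral
coordinates, and the closure of their image is Brown's affine variety
$\cM^\delta_{0,N}$. Its boundary strata correspond to sets of non-crossing diagonals
of an $N$-gon~\cite{Br}. For general $n$ we will find instead the sets of diagonals
of length greater than $n$ in which no $n+1$ cross pairwise.

\subsection{Outline of results}

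Section~\ref{Prelim} contains preliminaries on Gram matrices and rescalings.
The main results are stated in Section~\ref{Results}:

\begin{itemize}
\item
Theorem~\ref{Main} extends all three parts of the main theorem of~\cite{CO} to
every $N\ge 2n+2$. It realizes $\cL_{n,N}(\C)$ as a smooth irreducible complete
intersection in a torus.

\smallbreak\item
Theorem~\ref{Ideal} gives generators of the ideal of relations in the polynomial
ring, without inverting any cross-ratio.

\smallbreak\item
Theorem~\ref{Boundary} describes the boundary of the resulting affine variety.

\smallbreak\item
Theorem~\ref{Minimal} gives the exact minimal size of a cyclically invariant system
of cross-ratio coordinates, and exhibits systems of that size.
\end{itemize}

The first three are proven in Section~\ref{Pfaffians} and the fourth in
Section~\ref{Cyclic}. In Section~\ref{Final} we prove the conjecture on $N=2n+3$
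and explain what happens to non-generic configurations.

\section{Gram matrices and cross-ratios}\label{Prelim}

All schemes below are defined over $\R$, and irreducibility is meant over $\C$.

\subsection{Chords and cuts}

As in~\cite{CO}, choose non-zero representatives $x_i\in X_i$ for $1\le i\le N$,
extend them by $x_{i+N}=-x_i$, and put $\om_{ij}:=\om(x_i,x_j)$.
Then $\om_{j,i+N}=\om_{ij}$.

Regard $\Z_N$ as the vertex set of a convex polygon. A {\em chord\/} is a pair
$\{i,j\}$ of distinct vertices, and its {\em length\/} is $|i-j|_N$. It is
{\em short\/} if its length is less than $n$, and {\em long\/} otherwise.
For $i<j<i+N$, the number $\om_{ij}$ depends only on the chord $c=\{i,j\}$.
We denote it by $w_c$ or $w_{ij}$.

If $\mu=\sum\mu_c\,c$ is an integer combination of long chords, we put
$w^\mu:=\prod w_c^{\mu_c}$. We call $\mu$ {\em balanced\/} if $\sum_{c\ni i}\mu_c=0$
for every vertex~$i$. This is precisely the condition for $w^\mu$ to be invariant
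under all rescalings $x_i\mapsto\lambda_ix_i$.

A {\em cut\/} is a partition of $\Z_N$ into two arcs, each having more than $n$
vertices. For $n<j-i<N-n$, the cut $ij$ has arcs $\{i+1,\ldots,j\}$ and
$\{j+1,\ldots,i+N\}$. The set $\cE$ of cuts has $N(m-1)/2$ elements. We draw a cut as
a segment joining the midpoints of two sides of the polygon, and say that two cuts
{\em cross\/} if their segments meet in its interior.

The {\em basic cross-ratio\/} of the cut $e=ij$ is
\begin{equation}\label{u}
u_e=u_{ij}:=[x_i,x_{i+1};x_{j+1},x_j]
=\frac{\om_{i,j+1}\,\om_{i+1,j}}{\om_{ij}\,\om_{i+1,j+1}} .
\end{equation}
It depends only on $e$, and it involves only long chords. The cross-ratios $c_i$
of~\cite{CO} are the reciprocals of the $u_{i,i+n+1}$.

We recall an observation from~\cite[Lemma~2.2]{CO}. Suppose that $w_c=0$ for all short
chords $c$. Then the Gram matrix of $x_{i+1},\ldots,x_{i+2n}$ has the form
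\begin{equation}\label{block}
\begin{pmatrix}0&C\\-C^T&0\end{pmatrix},
\qquad
\text{$C$ upper triangular},\quad C_{kk}=\om_{i+k,\,i+k+n}.
\end{equation}
Hence the $x_i$ represent a Lagrangian configuration if and only if $w_c\ne0$ for all
chords $c$ of length~$n$.

\subsection{The regular configuration}

Put $\zeta:=\exp(\pi\sqrt{-1}/N)$.

\begin{lem}\label{regular}
There is a generic complex configuration with representatives $x_k=g^kx_0$, where
$g\in\Sp(2n,\C)$ has eigenvalues $\zeta^{\pm1},\zeta^{\pm3},\ldots,\zeta^{\pm(2n-1)}$.
Its cross-ratios are real, and any $2n$ of the vectors $x_1,\ldots,x_N$ are linearly
independent.
\end{lem}

\begin{proof}
The Laurent polynomial $\phi(y):=\prod_{|r|<n}(\zeta^ry-\zeta^{-r}y^{-1})$ changes
sign under both $y\mapsto-y$ and $y\mapsto y^{-1}$. Therefore
$\phi(y)=\sum_{b=1}^n\alpha_b\,(y^{2b-1}-y^{1-2b})$ for some scalars $\alpha_b$. Set
$$
g\be_b:=\zeta^{1-2b}\be_b,\qquad g\bff_b:=\zeta^{2b-1}\bff_b,\qquad
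x_0:=\sum_{b=1}^n(\be_b+\alpha_b\bff_b).
$$
Then $g^N=-1$, and $\om_{i,i+k}=\phi(\zeta^k)$ is a fixed non-zero multiple of
$\prod_{|r|<n}\sin\bigl(\pi(k+r)/N\bigr)$. This vanishes exactly when $|k|_N<n$, so we
have a generic configuration with real cross-ratios. Since the $x_k$ span $\C^{2n}$,
no $\alpha_b$ is zero. Up to non-zero row and column factors, the determinant of any
$2n$ of the $x_k$ is the Vandermonde determinant of the corresponding numbers
$\zeta^{2k}$, which are distinct.
\end{proof}

\subsection{The variety of Gram matrices}

Now regard the $w_c$, for $c$ long, as indeterminates. Let $\Omega$ be the
skew-symmetric $N\times N$ matrix whose entry in position $i<j$ is $w_{ij}$ if
$\{i,j\}$ is long and $0$ if it is short. The letter $S$ always denotes a set of
$2n+2$ vertices, and $\pf_S$ denotes the Pfaffian of the corresponding principal
submatrix of $\Omega$.

Let $V\subset(\K^{2n})^N$ be the scheme defined by $\om(x_i,x_j)=0$ on short chords
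and $\om(x_i,x_j)\ne0$ on chords of length $n$. Let $Y$ be the scheme, in the
variables $w_c$, defined by $\pf_S=0$ for all $S$ and $w_c\ne0$ on chords of
length~$n$. Taking Gram matrices gives a morphism $V\to Y$. We write $V^\circ$ and
$Y^\circ$ for the open subsets on which $w_c\ne0$ for all long chords. They are
non-empty by Lemma~\ref{regular}.

\begin{prop}\label{Gram}
\begin{enumerate}
\item[(i)]
$V$ is smooth and irreducible of dimension $(n+1)N$.

\smallbreak\item[(ii)]
The ideal of $Y$ is generated by the $\binom m2$ Pfaffians $\pf_S$ with
$S\supset\{1,\ldots,2n\}$.

\smallbreak\item[(iii)]
There is an $\Sp(2n)$-equivariant isomorphism $V\cong\Sp(2n)\times Y$ over $Y$.
Thus $Y$ is smooth and irreducible of dimension $(n+1)N-n(2n+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
For~(i) we choose the vectors one at a time, as in the dimension count of~\cite{CO}
and in the theory of orthogonal representations of graphs~\cite{LSS}. Let $V_k$ be
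the scheme of tuples $(x_1,\ldots,x_k)$ such that $\om(x_i,x_j)=0$ on short chords,
and such that in each arc of $2n$ vertices, the vectors with index in
$\{1,\ldots,k\}$ are linearly independent. By~\eqref{block}, $V_N=V$.

The vertices joined to $k$ by short chords lie in an arc of $2n-1$ vertices. Hence the
linear equations imposed on $x_k$ are independent at every point of $V_{k-1}$, and
$V_k$ is open in a vector bundle over $V_{k-1}$. So $V$ is smooth and irreducible.
Its dimension is $2nN$ minus the number $(n-1)N$ of short chords.

For~(ii) and~(iii), let $\Omega$ have entries in any commutative $\K$-algebra. Assume
that $w_c$ is invertible for each chord $c$ of length $n$, and that the $\binom m2$
Pfaffians in~(ii) vanish. The upper left block of $\Omega$ has the form~\eqref{block},
with $C$ invertible. For $1\le j\le n$ put $x_j:=\be_j$ and
$x_{n+j}:=\sum_iC_{ij}\bff_i$. These vectors form a basis. For $k>2n$, define $x_k$ by
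the conditions $\om(x_i,x_k)=\Omega_{ik}$, $1\le i\le2n$.

The Gram matrix $\Omega'$ of $x_1,\ldots,x_N$ agrees with $\Omega$ in the first $2n$
rows and columns, and all of its principal Pfaffians of size $2n+2$ vanish.
For $S=\{1,\ldots,2n,a,b\}$ we obtain
$$
0=\pf_S(\Omega)-\pf_S(\Omega')=\pm\det(C)\,(\Omega_{ab}-\Omega'_{ab}).
$$
Thus $\Omega=\Omega'$. This proves~(ii) and gives a section $s:Y\to V$.

The map $(h,\Omega)\mapsto h\,s(\Omega)$ is the isomorphism of~(iii). Indeed, given
$x\in V$ with Gram matrix $\Omega$, there is a unique linear map $h$ taking the first
$2n$ vectors of $s(\Omega)$ to those of $x$, and it is symplectic. It also matches the
remaining vectors, since these are determined by their products with the first~$2n$.
\end{proof}

\subsection{Rescalings}

Choose one of the two arcs of each cut $e$ and call it $A_e$. For $z=(z_e)_{e\in\cE}$
and a long chord $c$, put
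$$
\sigma_c(z):=\prod_{e:\ c\subset A_e}z_e .
$$

\begin{lem}\label{torus}
With the convention $\lambda_N=1$, the formula
\begin{equation}\label{factor}
w_{ij}=\kappa\,\lambda_i\lambda_j\,\sigma_{ij}(z)
\end{equation}
defines an isomorphism from the torus with coordinates
$(\kappa,\lambda_1,\ldots,\lambda_{N-1},z)$ to the torus with coordinates $w_c$,
$c$ long. Under this isomorphism $u_e(w)=z_e$.
\end{lem}

\begin{proof}
Substitute~\eqref{factor} in~\eqref{u}. The factors $\kappa$ and $\lambda$ cancel.
If $\chi$ is the indicator function of $A_f$, the exponent of $z_f$ is
$$
\chi_i\chi_{j+1}+\chi_{i+1}\chi_j-\chi_i\chi_j-\chi_{i+1}\chi_{j+1}
=-(\chi_{i+1}-\chi_i)(\chi_{j+1}-\chi_j).
$$
This is $1$ if $f=ij$ and $0$ otherwise. Hence $u_e(w)=z_e$.

To invert the map, divide $w$ by $\sigma(u(w))$. We may thus assume that all $u_e(w)$
are~$1$. Consider the numbers $\om_{ij}=w_{ij}$ on the strip $n\le j-i\le N-n$.
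By~\eqref{u}, the ratio $r_i:=\om_{i+1,j}/\om_{ij}$ is independent of~$j$. The symmetry
$\om_{ij}=\om_{j,i+N}$ then gives $\om_{i,j+1}/\om_{ij}=r_j$. Define $\lambda_i$ for
$i\in\Z$ by $\lambda_N=1$ and $\lambda_{i+1}=r_i\lambda_i$. The quotient
$\om_{ij}/\lambda_i\lambda_j$ is unchanged by unit steps in the strip, so it is a
constant~$\kappa$. Using the symmetry again, we find $\lambda_{i+N}=\lambda_i$. These
choices of $\lambda$ and $\kappa$ are forced, and they are Laurent monomials in~$w$.
\end{proof}

\begin{cor}\label{monomial}
If $\mu$ is balanced, then $w^\mu=\prod_eu_e^{a_e(\mu)}$, where
$a_e(\mu):=\sum_{c\subset A_e}\mu_c$.
\end{cor}

\begin{proof}
Substitute~\eqref{factor}. The factors $\kappa$ and $\lambda$ cancel because $\mu$ is
balanced.
\end{proof}

\section{The main results}\label{Results}

\subsection{Coordinates and relations}

By a {\em matching\/} of $S$ we mean a partition $M$ of $S$ into $n+1$ long chords.
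Let $\nc(M)$ be the number of pairs of chords of $M$ which do not cross. For a cut $e$,
count the chords of $M$ lying within each of its two arcs, and let $\delta_e(M)$ be the
smaller of the two counts. Define
\begin{equation}\label{P}
P_S(z):=\sum_{M}(-1)^{\nc(M)}\prod_{e\in\cE}z_e^{\delta_e(M)},
\end{equation}
the sum being over all matchings of $S$. Let $I$ be the ideal of $\K[z_e:e\in\cE]$
generated by the $P_S$. Let $Z$ be the affine scheme it defines, and let
$Z^\circ\subset Z$ be the open subset on which no $z_e$ vanishes.

\begin{thm}\label{Main}
Let $N=2n+m$ with $m\ge2$.
\begin{enumerate}
\item[(i)]
The basic cross-ratios $u=(u_e)_{e\in\cE}$ of a generic configuration satisfy
$P_S(u)=0$ for all~$S$. Every other non-zero cross-ratio is, up to sign, a Laurent
monomial in them.

\smallbreak\item[(ii)]
Generic configurations with the same basic cross-ratios are equivalent if $\K=\C$.
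They are equivalent or opposite if $\K=\R$.

\smallbreak\item[(iii)]
Suppose that non-zero scalars $z_e\in\K$ satisfy the $\binom m2$ equations $P_S(z)=0$
with $S\supset\{1,\ldots,2n\}$. Then they are the basic cross-ratios of a generic
configuration over~$\K$.

\smallbreak\item[(iv)]
$Z^\circ$ is smooth and irreducible of dimension $n(m-1)$, and it is the complete
intersection of the equations in~(iii). The map $u$ identifies $\cL_{n,N}(\C)$ with
$Z^\circ(\C)$, and $\cL_{n,N}(\R)$ with two opposite copies of $Z^\circ(\R)$.
\end{enumerate}
\end{thm}

For $m=2$ there is only one set $S$, and parts (i)--(iii) reduce
to~\cite[Theorem~1]{CO}. For $(n,N)=(2,8)$ and $S=\{1,\ldots,6\}$, there are five
matchings and $P_S(u)=0$ is~\eqref{octagon}.

Theorem~\ref{Main} determines the relations up to multiplication by monomials.
The next result removes this ambiguity.

\begin{thm}\label{Ideal}
The ideal $I$ is prime. A polynomial over $\K$ in the basic cross-ratios vanishes on
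$\cL_{n,N}(\K)$ if and only if it lies in~$I$.
\end{thm}

\subsection{The closure of $\cL_{n,N}(\C)$}

By Theorem~\ref{Ideal}, $Z$ is the closure of $\cL_{n,N}(\C)$ in $\C^\cE$. The subsets
of $\cE$ containing no $n+1$ pairwise crossing cuts are the faces of a simplicial sphere
of dimension $n(m-1)-1$, the {\em multiassociahedron\/}; see~\cite{JW,CS}.

\begin{thm}\label{Boundary}
For $F\subset\cE$, let $Z_F$ be the set of points of $Z(\C)$ at which $z_e=0$ for all
$e\in F$. Then $Z_F$ is non-empty if and only if $F$ is a face of the
multiassociahedron. In that case it has pure codimension $|F|$ in $Z$, and it contains
a point whose vanishing coordinates are exactly those indexed by~$F$.
\end{thm}

\subsection{Minimal coordinate systems}

Let $\Sigma$ be a set of cross-ratios, regarded as functions on $\cL_{n,N}(\C)$. We call
it a {\em coordinate system\/} if it maps $\cL_{n,N}(\C)$ isomorphically onto a locally
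closed subvariety of $\C^\Sigma$. We call it {\em cyclically invariant\/} if it is stable
under the shift $i\mapsto i+1$. In addition to the $u_e$, we will need the following
cross-ratios from~\cite{CO}:
$$
\gamma_i:=[x_i,x_{i+2n+1};x_{i+n+1},x_{i+n}]
=\frac{\om_{i,i+n+1}\,\om_{i+n,i+2n+1}}{\om_{i,i+n}\,\om_{i+n+1,i+2n+1}} .
$$

\begin{thm}\label{Minimal}
The least cardinality of a cyclically invariant coordinate system of cross-ratios on
$\cL_{n,N}(\C)$ is
$$
\tfrac N2\,\min(2n,\ N-2n-1).
$$
For $N\le4n+1$ it is attained by the set of all basic cross-ratios. For $N>4n+1$ it is
attained by
$$
\Sigma_0:=\{u_{i,i+\ell}:\ i\in\Z_N,\ n<\ell<2n\}\cup\{\gamma_i:\ i\in\Z_N\}.
$$
These systems also classify real generic configurations up to opposites.
\end{thm}

The lower bound holds for every cyclically invariant set of cross-ratios which is an
immersion at the regular configuration. Sets required only to separate points are
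discussed at the end of Section~\ref{Cyclic}.

\section{Pfaffians and the proofs of Theorems~\ref{Main}, \ref{Ideal}, and~\ref{Boundary}}
\label{Pfaffians}

\subsection{Proof of Theorem~\ref{Main}}

Write $S=\{s_1<\cdots<s_{2n+2}\}$, and let $M_S$ be the matching with chords
$\{s_k,s_{k+n+1}\}$. These chords cross pairwise, and each has length greater than~$n$.

\begin{lem}\label{pf P}
As Laurent polynomials in the $w_c$,
$$
\pf_S=(-1)^{n(n+1)/2}\,w^{M_S}\,P_S\bigl(u(w)\bigr).
$$
\end{lem}

\begin{proof}
The sign of a matching in the Pfaffian is the parity of its number of crossings. Hence
$\pf_S=(-1)^{n(n+1)/2}\sum_M(-1)^{\nc(M)}w^M$.

Fix a cut $e$. Let $a(M)$ and $b(M)$ count the chords of $M$ within $A_e$ and within its
complement, respectively. Then $2a(M)-2b(M)=|S\cap A_e|-|S\setminus A_e|$ is independent
of~$M$. It follows that $a(M)-\delta_e(M)$ is independent of~$M$. One of the two arcs
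contains at most $n+1$ points of $S$, and therefore no chord of $M_S$. So
$\delta_e(M_S)=0$, and $a(M)-a(M_S)=\delta_e(M)$. Applying Corollary~\ref{monomial} to
the balanced combination $M-M_S$, we obtain
\begin{equation}\label{ratio}
w^M/w^{M_S}=\prod_eu_e(w)^{\delta_e(M)} .
\end{equation}
The lemma follows.
\end{proof}

Part~(i) of Theorem~\ref{Main} follows from Lemma~\ref{pf P} and
Corollary~\ref{monomial}. For~(iii), Lemma~\ref{pf P} and Proposition~\ref{Gram}(ii)
show that $w=\sigma(z)$ is a $\K$-point of $Y^\circ$. By Proposition~\ref{Gram}(iii) it
is the Gram matrix of a generic configuration over~$\K$, and $u(w)=z$ by
Lemma~\ref{torus}.

For~(ii) and~(iv), Lemmas~\ref{torus} and~\ref{pf P} identify the scheme $Y^\circ$ with
$T\times Z^\circ$, where $T$ is the $N$-dimensional torus with coordinates
$(\kappa,\lambda_1,\ldots,\lambda_{N-1})$. Therefore
\begin{equation}\label{product}
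V^\circ\cong\Sp(2n)\times T\times Z^\circ .
\end{equation}
By Proposition~\ref{Gram}, $Z^\circ$ is smooth and irreducible of dimension
$nN-n(2n+1)=n(m-1)$, and its ideal is generated by the equations in~(iii). Their number
is the codimension, since $N(m-1)/2-n(m-1)=\binom m2$.

A rescaling $x_i\mapsto\nu_ix_i$ fixes $z$ and acts on $T$ by
$\kappa\mapsto\nu_N^2\kappa$ and $\lambda_i\mapsto\lambda_i\nu_i/\nu_N$. Over $\C$ this
action is transitive. So the orbits of $\Sp(2n,\C)\times(\C^*)^N$ on $V^\circ$ are the
fibers of the projection to $Z^\circ$ in~\eqref{product}, and $Z^\circ$ is the quotient
variety. Over $\R$ there are two orbits in each fiber, distinguished by the sign
of~$\kappa$. Passage to the opposite configuration negates $w$, and hence $\kappa$, so
it interchanges these orbits. This completes the proof.
\hfill$\Box$

\subsection{Proof of Theorem~\ref{Ideal}}

We use the following result of Jonsson and Welker~\cite[Theorem~2.1 and Lemma~4.1]{JW}.
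It concerns the generic skew-symmetric $N\times N$ matrix, which has a variable $w_c$
for every chord, short or long.

\medbreak\noindent
{\it There is a term order for which the principal Pfaffians of size $2n+2$ form a
Gr\"obner basis of the ideal they generate, the leading monomial of the Pfaffian
on $S$ being $w^{M_S}$.}
\medbreak

Call a monomial {\em standard\/} if it is divisible by no $w^{M_S}$. The standard
monomials form a basis of the quotient by this ideal. No $M_S$ contains a short chord,
so multiplication by the variable of a short chord preserves standard monomials.
Consequently, the ideal generated by these variables in the quotient is spanned by the
standard monomials involving them. It follows that the standard monomials in the long
chords form a basis of
$$
R:=\K[w_c:\ c\text{ long}]\,/\,(\pf_S)_S .
$$

Introduce new variables $t_e$, $e\in\cE$, and put
$$
Q_S(t,w):=\sum_M(-1)^{\nc(M)}\,w^M\prod_et_e^{\delta_e(M)},\qquad
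\widetilde R:=\K[t,w]\,/\,(Q_S)_S .
$$
Thus $Q_S(1,w)=\pm\pf_S$. By~\eqref{ratio} and Lemma~\ref{torus},
\begin{equation}\label{Q}
Q_S(t,w)=w^{M_S}P_S\bigl(t\,u(w)\bigr),\qquad
Q_S\bigl(1,\sigma(t)w\bigr)=\sigma(t)^{M_S}\,Q_S(t,w),
\end{equation}
where the products $t\,u(w)$ and $\sigma(t)w$ are taken coordinatewise.

\begin{lem}\label{free}
$\widetilde R$ is a free $\K[t]$-module.
\end{lem}

\begin{proof}
As a polynomial in $w$ over $\K[t]$, $Q_S$ has leading monomial $w^{M_S}$, with
coefficient~$1$. By the division algorithm, the standard monomials span $\widetilde R$
over $\K[t]$. By the second identity in~\eqref{Q}, the substitution
$w\mapsto\sigma(t)w$ defines an isomorphism from $R[t^{\pm1}]$ to
$\widetilde R\otimes_{\K[t]}\K[t^{\pm1}]$. It multiplies each standard monomial by a
unit. Hence the standard monomials are linearly independent over $\K[t]$.
\end{proof}

\begin{cor}\label{regular seq}
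In any sequence of distinct variables $z_e$, each is a non-zero-divisor on $\K[z]/I$
modulo the preceding ones.
\end{cor}

\begin{proof}
By Lemma~\ref{free}, the variables $t_e$ have this property on $\widetilde R$. They
therefore have it on the localization of $\widetilde R$ at all the $w_c$. The change of
variables $z_e=t_eu_e(w)$ identifies $\K[t,w^{\pm1}]$ with $\K[z,w^{\pm1}]$. By the first
identity in~\eqref{Q}, it identifies this localization with $(\K[z]/I)[w^{\pm1}]$.
There $z_e$ is a unit multiple of $t_e$, and the corollary follows.
\end{proof}

In particular, $\K[z]/I$ embeds in its localization at all the $z_e$. This localization
is the coordinate ring of $Z^\circ$, which is a domain by Theorem~\ref{Main}(iv). So $I$
is prime, and it is the ideal of polynomials vanishing on $Z^\circ(\C)$. Finally,
$Z^\circ$ is smooth and irreducible, and it has a real point by Lemma~\ref{regular}.
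Hence $Z^\circ(\R)$ is Zariski dense in it, which proves the theorem for $\K=\R$ as well.
\hfill$\Box$

\subsection{Proof of Theorem~\ref{Boundary}}

Suppose first that $F$ contains $n+1$ pairwise crossing cuts. Their endpoints divide the
polygon into $2n+2$ arcs. Form $S$ by choosing one vertex in each. Any $n+1$ consecutive
points of $S$ are then separated from the other $n+1$ by one of these cuts. A matching
$M\ne M_S$ has a chord lying within $n+1$ consecutive points of $S$. For the
corresponding cut $e$, the two arcs contain equally many chords of $M$, so
$\delta_e(M)\ge1$. Thus $P_S$ becomes $1$ when $z_e=0$ for all $e\in F$, and $Z_F$ is
empty.

Now let $F$ be a face. If $Z_F$ is non-empty, it has pure codimension $|F|$ by
Corollary~\ref{regular seq} and the principal ideal theorem. It remains to find a point
of $Z$ whose vanishing coordinates are exactly those indexed by~$F$.

For $m=2$ the $n+1$ cuts cross pairwise, so $F\ne\cE$. The unique polynomial $P_S$
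contains the terms $1$ and $-z_e$ for each $e$. Its restriction to the torus of
coordinates outside $F$ is therefore not a monomial, and so it has a zero.

For $m\ge3$ we use the main theorem of Crespo Ruiz and Santos~\cite{CS}, in the
following form. It again concerns the generic skew-symmetric matrix.

\medbreak\noindent
{\it Let $G$ be a set of partitions of $\Z_N$ into two arcs, no $n+1$ of which cross
pairwise. Give each variable $w_c$ weight equal to the number of members of $G$
separating the endpoints of~$c$. Then the initial ideal, with respect to maximal weight,
of the ideal of principal Pfaffians of size $2n+2$ contains no monomial.}
\medbreak

Let $G_0$ consist of the partitions having an arc of exactly $n$ vertices, and put
$G:=F\cup G_0$. Only $n-1$ sides of the polygon lie inside such an arc, so a member of
$G_0$ cannot be one of $n+1$ pairwise crossing partitions. Hence the theorem applies
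to~$G$.

Extend the definition of $\delta_e(M)$ to all $e\in G$ and to perfect matchings $M$ of
$S$ in which short chords are allowed. If the arcs of $e$ are $A$ and $B$, then $e$
separates exactly $\min(|S\cap A|,|S\cap B|)-2\delta_e(M)$ chords of~$M$. The terms of
maximal weight in the Pfaffian are therefore those with $\delta_e(M)=0$ for all
$e\in G$; note that $M_S$ is one of them. The conditions with $e\in G_0$ say precisely
that $M$ has no short chord. So the initial form of the Pfaffian on $S$ is
$\pm Q_S(t,w)$, where $t_e=0$ for $e\in F$ and $t_e=1$ otherwise.

By the theorem just quoted and the Nullstellensatz, these forms have a common zero $w$
with no vanishing coordinate. By~\eqref{Q}, $z=t\,u(w)$ is the required point.
\hfill$\Box$

\section{The cyclic group and the proof of Theorem~\ref{Minimal}}\label{Cyclic}

\subsection{The upper bound}

For $N\le4n+1$, the $N(m-1)/2$ basic cross-ratios are a coordinate system of the stated
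size by Theorem~\ref{Main}. Let $N>4n+1$. The set $\Sigma_0$ is cyclically invariant and
has at most $nN$ elements.

Cross-ratios are unchanged by arbitrary rescalings $x_i\mapsto\lambda_ix_i$, $i\in\Z$,
even if $\lambda$ is not periodic. Choose the ratios $\lambda_{j+1}/\lambda_j$, and then
a common complex factor, so that the rescaled products $\hat\om_{ij}$ satisfy
$$
\hat\om_{i,i+n+1}=\hat\om_{i,i+n}\quad\text{for all }i\in\Z,\qquad \hat\om_{0,n}=1 .
$$
Then $\gamma_i=\hat\om_{i+n,i+2n}/\hat\om_{i+n+1,i+2n+1}$. Hence the $\hat\om_{ij}$ with
$j-i$ equal to $n$ or $n+1$ are Laurent monomials in the $\gamma_k$. The identity
$$
\hat\om_{i,j+1}=u_{ij}\,\hat\om_{ij}\,\hat\om_{i+1,j+1}/\hat\om_{i+1,j},
\qquad n<j-i<2n,
$$
now shows inductively that all $\hat\om_{ij}$ with $n\le j-i\le2n$ are Laurent monomials
in~$\Sigma_0$.

For $j-i>2n$, consider the vanishing Pfaffian on the indices $i,i+1,\ldots,i+2n,j$.
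By~\eqref{block}, the coefficient of $\hat\om_{ij}$ in it is
$\pm\prod_{k=1}^n\hat\om_{i+k,i+k+n}$, a Laurent monomial in~$\Sigma_0$. All other
entries have index difference less than $j-i$. By induction, every $\hat\om_{ij}$ is
given by a fixed Laurent polynomial in $\Sigma_0$ with integer coefficients.

By~\eqref{u}, each $u_e$ is thus a rational function of $\Sigma_0$ whose denominator
vanishes nowhere on $\cL_{n,N}(\C)$. So the closed embedding
$u:\cL_{n,N}(\C)\to(\C^*)^\cE$ factors through the map given by $\Sigma_0$, followed by a
morphism defined on an open subset of $\C^{\Sigma_0}$ containing its image. Therefore
$\Sigma_0$ gives a closed embedding into that open subset. The same formulas and
Theorem~\ref{Main}(ii) give the statement on real configurations.

\subsection{Orbits of cross-ratios}

\begin{lem}\label{orbits}
The orbit of a non-constant cross-ratio under $\Z_N$ has $N$ or $N/2$ elements.
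\end{lem}

\begin{proof}
We first show that $w^\mu$ is constant on $V^\circ$ only if $\mu=0$. Take the regular
configuration and fix a vertex~$k$. The vector $x_k$ may be moved in the plane $\Pi$
orthogonal to the $2n-2$ vectors $x_i$ with $0<|i-k|_N<n$, and small motions stay in
$V^\circ$. Any $2n$ of the $x_i$ are independent, so the linear forms $\om(\cdot,x_j)$
with $|j-k|_N\ge n$ are non-zero and pairwise non-proportional on~$\Pi$. A Laurent
monomial in such forms is constant only if all its exponents are zero. Hence $\mu_c=0$
for every chord $c$ through~$k$, and $k$ was arbitrary.

A non-constant cross-ratio has the form $\pm w^{M_+-M_-}$, where $M_+$ and $M_-$ are
distinct pairings of the same four vertices. By the preceding paragraph, its stabilizer
preserves both $M_+$ and $M_-$. The stabilizer acts freely on the four vertices, so its
order divides~$4$. The order cannot be $4$, because a $4$-cycle preserves only one
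pairing.
\end{proof}

\subsection{The lower bound}

The shift $\tau:(X_i)_i\mapsto(X_{i+1})_i$ of $\cL_{n,N}(\C)$ fixes the class $p$ of the
regular configuration. Put $\xi:=\zeta^2$, and let $h(t)$ be the multiplicity of $\xi^t$
as an eigenvalue of $\tau$ on the tangent space at~$p$.

\begin{prop}\label{characters}
We have $h(t)=h(-t)$, and
$$
h(2n)=\min\bigl(n,\lfloor m/2\rfloor\bigr),\qquad
h(2n+1)=\min\bigl(n,\lfloor(m-1)/2\rfloor\bigr).
$$
\end{prop}

\begin{proof}
Let $x=(g^kx_0)_k$ be as in Lemma~\ref{regular}. Identify $(\C^{2n})^N$ with the space of
$N$-antiperiodic sequences $(y_k)$, and lift $\tau$ to the linear map
$(y_k)\mapsto(g^{-1}y_{k+1})$. This lift has order $N$, preserves $V^\circ$, and
fixes~$x$. By the proof of Proposition~\ref{Gram}(i) and by~\eqref{product}, there are
exact sequences of representations of $\Z_N$:
\begin{gather*}
0\to T_xV\to(\C^{2n})^N\to\C^{(n-1)N}\to0,\\
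0\to\mathfrak{sp}(2n,\C)\oplus\C^N\to T_xV\to T_p\cL_{n,N}\to0 .
\end{gather*}
The surjection in the first is the differential of the equations $\om(y_k,y_{k+\ell})=0$,
$0<\ell<n$. The injection in the second is the infinitesimal action of symplectic maps
and rescalings. It is injective because the orbits, the fibers of~\eqref{product} over
$Z^\circ$, have the same dimension as the group.

Writing $y_k=g^kv_k$ makes $v$ periodic and turns $\tau$ into the shift of~$v$. So
$(\C^{2n})^N$ consists of $2n$ copies of the regular representation. The equations
account for $n-1$ copies and the rescalings for one. On $\mathfrak{sp}(2n,\C)$ the action
is conjugation by $g^{-1}$. Therefore $h(t)$ is $n$ minus the multiplicity of $\xi^t$ on
$\mathfrak{sp}(2n,\C)\cong S^2(\C^{2n})$.

The eigenvalues on $S^2(\C^{2n})$ are the numbers $\xi^{(a+b)/2}$, where $a\ge b$ are odd
integers of absolute value less than $2n$. This list is symmetric under inversion, which
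gives $h(t)=h(-t)$. The number of such pairs with $(a+b)/2=s$ is
$\max(0,\,n-\lfloor|s|/2\rfloor)$, and it is zero for $|s|\ge2n$. The only $s$ congruent
to $2n$ modulo $N$ which can contribute is $-m$. The only one congruent to $2n+1$ is
$-(m-1)$. The formulas follow.
\end{proof}

Now let $\Sigma$ be a cyclically invariant set of non-constant cross-ratios whose
differentials span the cotangent space at~$p$. The cotangent space is then a quotient of
the permutation representation on~$\Sigma$.

By Lemma~\ref{orbits}, each orbit in $\Sigma$ has size $N$ or $N/2$. An orbit of size $N$
contains each of the eigenvalues $\xi^{2n}$ and $\xi^{2n+1}$ once. An orbit of size $N/2$
contains the first once and does not contain the second. Thus $|\Sigma|$ is $N/2$ times
the sum of the multiplicities of these two eigenvalues in the permutation representation.
By Proposition~\ref{characters},
$$
|\Sigma|\ \ge\ \tfrac N2\bigl(h(2n)+h(2n+1)\bigr)\ =\ \tfrac N2\min(2n,\,m-1).
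$$
This completes the proof of Theorem~\ref{Minimal}.
\hfill$\Box$

\begin{rem}
One may ask instead for the smallest cyclically invariant $\Sigma$ which merely separates
points. Such a set has at least $\dim\cL_{n,N}=n(m-1)$ non-constant elements, and by
Lemma~\ref{orbits} their number is a multiple of $N/2$. The bound of Theorem~\ref{Minimal}
exceeds the dimension by $\min\bigl(n(2n+1),\binom m2\bigr)$. So the answer is unchanged
whenever this quantity is less than $N/2$, in particular for fixed $n$ and all large $N$.
In the remaining range we have not excluded a smaller set which is injective but fails to
be an immersion at~$p$.
\end{rem}

\section{The case $N=2n+3$ and non-generic configurations}\label{Final}

\subsection{The generalized Gauss relations}

Let $N=2n+3$ and $\K=\C$. In~\cite[Section~7]{CO} the representatives are normalized by
$\om_{i,i+n}=1$, so that the Gram matrix depends only on the $N$ quantities
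$d_i:=\om_{i,i+n+1}$. The linear dependence among $x_{i-n},\ldots,x_{i+n}$ is written
$\sum_{|\ell|\le n}a_i^\ell x_{i-\ell}=0$, with $a_i^n=1$. Its coefficients are computed
as polynomials in the $d_k$ by solving for the null vector of the Gram matrix of these
$2n+1$ vectors, and they satisfy $a_i^{-\ell}=a^\ell_{i+\ell}$. Pairing with $x_{i+n+1}$
gives the relations
\begin{equation}\label{Gauss}
a_i^2+d_{i+n+1}\,a_i^1+d_i\,a_i^0+a_{i+1}^1=0,\qquad i\in\Z_N,
\end{equation}
where $a_i^2=0$ if $n=1$. These are the relations conjectured in~\cite{CO} to be complete.

\begin{cor}
\begin{enumerate}
\item[(i)]
The relations~\eqref{Gauss} generate the ideal of all polynomial relations among the $d_i$
of normalized generic configurations. Any three consecutive ones already do so.

\smallbreak\item[(ii)]
Up to monomial factors, \eqref{Gauss} are the $2n+3$ relations $P_S(u)=0$. These generate
the ideal of all polynomial relations among the reciprocals $1/c_i=u_{i,i+n+1}$.
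\end{enumerate}
\end{cor}

\begin{proof}
The vector of signed maximal Pfaffians of a skew-symmetric matrix of odd size is a null
vector. By~\eqref{block}, for the Gram matrix of $x_{i-n},\ldots,x_{i+n}$ its first entry
is $\pm1$, and the matrix has rank $2n$ for all values of the $d_k$. Hence, up to a common
sign, the $a_i^\ell$ are these signed Pfaffians. Expansion along the last row shows that
the left side of~\eqref{Gauss} is $\pm\pf_S$, where $S=\{i-n,\ldots,i+n+1\}$. Since $m=3$,
every set $S$ has this form and every cut has the form $i,i+n+1$. So (ii) follows from
Lemma~\ref{pf P} and Theorem~\ref{Ideal}.

For~(i), the relations~\eqref{Gauss} define the subscheme $Y_1$ of $Y$ on which all
$w_{i,i+n}$ equal~$1$. By Proposition~\ref{Gram}(ii) and cyclic symmetry, any three
consecutive relations generate the same ideal. We must show that $Y_1$ is reduced and that
its generic configurations are dense in it.

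Because $N$ is odd, the endomorphism $\lambda\mapsto(\lambda_i\lambda_{i+n})_i$ of
$(\C^*)^N$ has finite kernel, so it is \'etale. The rescaling map
$(\C^*)^N\times Y_1\to Y$ is its base change along $w\mapsto(w_{i,i+n})_i$, and is
therefore \'etale too. Since $Y$ is smooth and $Y^\circ$ is dense in $Y$ and stable under
rescaling, $Y_1$ is smooth and $Y_1\cap Y^\circ$ is dense in~$Y_1$.
\end{proof}

\subsection{Non-generic configurations}

Proposition~\ref{Gram} does not assume genericity, so the same $\binom m2$ Pfaffians
describe the Gram matrices of all configurations. Cross-ratios, however, no longer
suffice to classify them. Define the {\em support\/} of a configuration to be the graph
of chords $c$ with $w_c\ne0$.

\begin{prop}
\begin{enumerate}
\item[(i)]
Two complex $(n,N)$-configurations are equivalent if and only if they have the same support
and the same values of $w^\mu$ for all balanced combinations $\mu$ of chords in that support.

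\smallbreak\item[(ii)]
There is a one-parameter family of pairwise inequivalent $(3,8)$-configurations, all with
the same support, on which every defined cross-ratio is constant.
\end{enumerate}
\end{prop}

\begin{proof}
For~(i), consider the torus with coordinates $w_c$, $c$ in the support. The image of the
group of rescalings in it is a closed subgroup. It is therefore the common kernel of the
characters which are trivial on it, and these are the $w^\mu$ with $\mu$ balanced. Now
apply Proposition~\ref{Gram}(iii).

For~(ii), let $t\ne0$. Put $w_{03}=-1$, and put $w_c=1$ on the other seven chords of
length~$3$. On the diameters put
$$
w_{04}=1,\qquad w_{26}=t,\qquad w_{15}=w_{37}=0 .
$$
The support is the $8$-cycle $0,3,6,1,4,7,2,5$ together with the chords $\{0,4\}$ and
$\{2,6\}$. Its only perfect matchings are the two contained in the $8$-cycle. They are
rotations of each other, so they have the same sign in the Pfaffian, and their products
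are $-1$ and~$1$. The Pfaffian thus vanishes, and by Proposition~\ref{Gram} we obtain a
configuration.

The support has no $4$-cycle. Hence every defined cross-ratio is $0$ or $1$, independently
of~$t$. On the other hand, the invariant $w_{03}w_{26}w_{47}/(w_{36}w_{27}w_{04})$
equals~$-t$.
\end{proof}

\end{document}
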